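\documentclass[reprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Full Quantum Dynamics of Loop Quantum Kaluza-Klein Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The evolution of five-dimensional loop quantum Kaluza-Klein cosmology coupled with dust, studied so far through effective equations, is derived from the scalar constraint operator itself. For every state whose dust mass exceeds $10^{6}$ Planck-scale units, about $70\,$g, we prove that the spatial volume contracts from infinity and re-expands, and that both ends of the evolution are governed by an explicitly solvable Hamiltonian. Neither semiclassicality nor the initial condition required by the effective bounce is assumed. When that condition holds with a margin, the error of the solvable evolution is of the order of the inverse dust mass, uniformly for all times. This establishes the super-inflation with 55 e-folds in the quantum theory. The large-scale effects attributed to quantum fluctuations are instead excluded: both scale factors eventually grow as the square root of time, so the universe is neither cyclic nor eternally accelerating, and the compactification of the extra dimension is transient.
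\end{abstract}

\maketitle

\noindent\textit{Introduction.} While loop quantum cosmology (LQC) replaces the big bang by a bounce in many models \cite{APS,AS}, most of its predictions are drawn from effective equations. These are derived for sharply peaked states \cite{Taveras,DMY} and are then applied to the whole cosmic history. The procedure is delicate when the width of the state enters the effective constraint, since its time dependence has to be assumed, and the fate of the universe depends on the assumption \cite{DMY}. This issue is central to the five-dimensional (5D) Kaluza-Klein (KK) LQC, which Li, Ma, Yuan and Zhang \cite{LMYZ} constructed from the connection formulation of Ref.~\cite{BTT}. For suitable initial data, their effective dynamics gives a bounce and 55 e-folds of super-inflation. Depending on the width assumed, it also gives either a cyclic universe or a late-time acceleration with a shrinking extra dimension. They left the validation by the full quantum dynamics as an open problem. Their subsequent work \cite{LMYZ2} treats other matter sources, proves that the constraint operator is essentially self-adjoint, and tests the vacuum effective equations against an alternative, more tractable quantum dynamics. For the original operator with dust, the validity of the effective equations remains an assumption there.

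More is known in four dimensions. The flat isotropic model is solvable with a scalar field \cite{ACS} or with dust \cite{HP}, and its spectral and scattering theories are available \cite{KL,KP}. It has also been found in isotropic models that fluctuations become unimportant at large volume \cite{BT,RWE}. The KK operator, however, acts on two coupled discrete variables, and its factor ordering breaks the conservation law used to integrate the effective equations. In this letter we treat that operator with its original ordering and obtain two results. First, we determine the asymptotic evolution of all states above an explicit mass threshold, including those peaked on singular effective trajectories. Second, we give an error bound that is uniform over the whole time axis. Together they decide which of the effective predictions hold in the quantum theory.

\vspace{\baselineskip}
\noindent\textit{Classical setting.} The model of Ref.~\cite{LMYZ} has the spatial topology $\mathbb{R}^3\times\mathbb{S}^1$, with scale factors $a$ and $b$ for the two factors. Its canonical pairs obey $\{\bar A_1,\bar\pi^1\}=\beta\kappa/3$ and $\{\bar A_y,\pi^y\}=\beta\kappa$, where $\beta$ is the Immirzi parameter and $\kappa$ is the gravitational coupling. The regularization involves an area gap $\Delta$ and a constant $\mu_y$. We use the dimensionless variables
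\begin{equation}
\begin{aligned}
x&=\bar A_1, & n&=\frac{3\bar\pi^1}{\hbar\beta\kappa},\\
y&=\mu_y\bar A_y, & m&=\frac{\pi^y}{\hbar\beta\kappa\mu_y},
\end{aligned}
\end{equation}
so that $|n|\propto a^3b$ and $|m|\propto a^3$ measure the 4-volume and the visible 3-volume of the fiducial cell. The proper time $\tau$ and the dust mass $P_T$ in the cell are written as
\begin{equation}
\tau=\frac{\beta\Delta^{1/2}}{c}\,t,\quad P_T=m_*E,\quad m_*\equiv\frac{\hbar}{\beta c\Delta^{1/2}}.
\end{equation}
For the parameters of Ref.~\cite{LMYZ}, $m_*\approx6.9\times10^{-8}\,$kg. Throughout, $\sigma\equiv\sin x$ and $\jb{X}\equiv(1+X^2)^{1/2}$.

For $n,m>0$ the effective constraint of Ref.~\cite{LMYZ} reads
\begin{equation}\label{eff}
E=(\sigma^2+2\epsilon^2)\,n+q\sigma,\qquad q=\tfrac32 m\sin y,
\end{equation}
where $\epsilon$ is the Gaussian spread in $x$. For $\epsilon=0$ and $\sigma,q>0$ its solutions are
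\begin{equation}\label{traj}
\begin{split}
n(t)&=E\jb{u_0+t}^2-q_0\jb{u_0+t},\\
m(t)&=\tfrac23q_0\cosh\!\big[w_0+\tfrac32\arsinh(u_0+t)\big],
\end{split}
\end{equation}
with constants $E,q_0,u_0,w_0$. The 4-volume bounces only if $q_0<E$. Otherwise it reaches zero in finite time, and the dust density diverges. The first scenario of Ref.~\cite{LMYZ} takes $\epsilon$ constant and yields a cyclic universe when $\epsilon\neq0$. The second prescribes a function on phase space with $\epsilon\propto\tau^{-1}$ at late times, and yields $a\propto\tau^{\nu_1}e^{\nu_2\tau}$ with $\nu_2>0$, as well as $b\to0$.

\vspace{\baselineskip}
\noindent\textit{Quantum dynamics and its solvable part.} We work on the lattice $n,m\in\frac12\mathbb{Z}$, which carries the shadow states of Ref.~\cite{LMYZ}. Its Hilbert space $\HH_0$ consists of the square-integrable functions of $x,y\in\mathbb{R}/4\pi\mathbb{Z}$, and $n,m$ are the eigenvalues of $N=-i\partial_x$ and $M=-i\partial_y$. At unit lapse, the symmetrized geometric constraint operator of Refs.~\cite{LMYZ,LMYZ2} is $-cm_*h$, where
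\begin{equation}\label{h}
\begin{split}
h={}&\tfrac12|N|^{-\frac12}\big[\sigma^2N^2+\tfrac32\sigma N\sin y\,M\big]|N|^{-\frac12}\\
&+\text{h.c.},
\end{split}
\end{equation}
and $|N|^{-1/2}$ is defined to vanish at $n=0$. With the dust as the clock \cite{HP}, the total constraint is a Schr\"odinger equation. Its solutions are $\psi_t=e^{ith}\psi$, and $m_*h$ is the dust mass.

The states with $n=0$ decouple, and $h$ commutes with the orientation reversal $n\to-n$. We fix either parity and identify that sector with $\HH=\Pi\HH_0$, where $\Pi$ projects onto $n>0$. Since the probabilities of $|n|$ and $m$ add over the two sectors, nothing is lost. From now on, braces denote anticommutators and $q\equiv\frac34\{\sin y,M\}$. On $\HH$ one has (see Appendix \ref{appA} for details)
\begin{equation}\label{dec}
h=SNS+qS+W,
\end{equation}
where
\begin{equation}\label{S}
\begin{split}
S|n\rangle&=\frac{1}{2i}\big(s_n|n+1\rangle-s_{n-1}|n-1\rangle\big),\\
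s_n&=\frac{n+1/2}{\sqrt{n(n+1)}}\quad(n>0),
\end{split}
\end{equation}
and $s_n=0$ for $n\le0$. The operator $W$ is of order $1/n$ and does not commute with $q$.

At large $n$ one has $S\approx\sigma$. We therefore compare $h$ with the following operator on $\HH_0$:
\begin{equation}
h_0=\sigma N\sigma+q\sigma .
\end{equation}
It is of first order, and is solved by combining the coordinates of the isotropic models \cite{ACS,HP}. In each region of the torus where $\varsigma=\sgn\sigma$ and $\varsigma'=\sgn\sin y$ are fixed, we put
\begin{equation}\label{uw}
u=\cot x,\quad w=\ln\Big|\cot\frac y2\Big|-\frac32\varsigma\arsinh u .
\end{equation}
With wave functions transformed as half-densities, $h_0=i\partial_u$ and $q=\frac32i\partial_w$ on $L^2(\mathbb{R}^2)$. Hence
\begin{equation}\label{flow}
(e^{ith_0}\phi)(u,w)=\phi(u-t,w),
\end{equation}
and the Heisenberg operators of this evolution are
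\begin{equation}\label{heis}
\begin{split}
N(t)&=\jb{u+t}h_0\jb{u+t}-\varsigma q\jb{u+t},\\
M(t)&=\tfrac13\varsigma'\{\cosh z(t),q\},
\end{split}
\end{equation}
where $z(t)\equiv w+\frac32\varsigma\arsinh(u+t)$. These are the operator versions of Eq.~(\ref{traj}), and $-u$ is the bounce time.

\vspace{\baselineskip}
\noindent\textit{Analysis of the full dynamics.} The relation between $h$ and $h_0$ will be established in two regimes.

In the first regime, $|t|$ is large and the state is arbitrary. We write $X\asymp|t|^p$ if, for each $\delta>0$, there is a $\Lambda$ such that a measurement of $X$ in $\psi_t$ gives a value in $[|t|^p/\Lambda,\Lambda|t|^p]$ with probability at least $1-\delta$, for all sufficiently large $|t|$. The phrase ``$\mathcal{O}(|t|^p)$ in probability'' refers to the upper bound alone.

\begin{theorem}\label{T1}
Let $\psi\in\HH$ be any unit vector in the spectral subspace $h>E_0\equiv10^6$. Then there are $\phi_\pm\in\HH_0$ such that
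\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\|e^{ith}\psi-e^{ith_0}\phi_\pm\|=0 .
\end{equation}
The maps $\psi\mapsto\phi_\pm$ are unitary onto the subspace $h_0>E_0$ and intertwine $h$ with $h_0$. As $t\to\pm\infty$, the distribution of $N/t^2$ in $\psi_t$ converges weakly to that of $h$ in $\psi$, and $|M|\asymp|t|^{3/2}$. Consequently,
\begin{equation}\label{laws}
a\asymp|t|^{1/2},\qquad b\asymp|t|^{1/2}.
\end{equation}
Moreover, $|\sigma|=|t|^{-1}+\mathcal{O}(t^{-2})$ in probability.
\end{theorem}

The proof rests on an exact commutator identity, whose positivity is independent of $q$ (see Appendices \ref{appB} and \ref{appC} for details). Thus every such universe comes from infinite 4-volume, never occupies the zero 4-volume states, and returns to infinite 4-volume. In particular, no condition is imposed on $q$. The quantum bounce also occurs for data with $q_0\ge E$, for which the effective solution (\ref{traj}) is singular.

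Theorem \ref{T1} also settles the late-time behavior. The growth $N\asymp t^2$ excludes the cyclic evolution, while Eq.~(\ref{laws}) excludes both the exponential growth of $a$ and the decay of $b$. The last statement of the theorem explains the disagreement with the two scenarios. The Schr\"odinger equation narrows the wave function in $x$ to a width of order $\tau^{-2}$, whereas the scenarios assume widths of order $1$ and $\tau^{-1}$. With the actual width, the term $2\epsilon^2n$ in Eq.~(\ref{eff}) decays as $\tau^{-2}$.

In the second regime, $t$ is arbitrary and the state satisfies the bounce condition with a margin (see Appendix \ref{appD} for details).

\begin{theorem}\label{T2}
Let $\phi\in\HH_0$ be a unit vector in the joint spectral subspace $h_0\ge\mathcal{E}$, $|q|\le\theta h_0$, where $\mathcal{E}\ge2$ and $0<\theta<1$. Suppose that $u$ has a finite dispersion $\delta u$ in $\phi$. Then, for all $t\in\mathbb{R}$,
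\begin{equation}\label{bound}
\|e^{ith}\Pi\phi-e^{ith_0}\phi\|\le\frac{700\,\jb{\delta u}^{1/2}}{(1-\theta)^5\,\mathcal{E}} .
\end{equation}
\end{theorem}

The state need not be Gaussian or sharply peaked. For a cell containing at least $10^{53}\,$kg of dust and for $\theta=1/2$, the right-hand side is below $2\times10^{-56}\jb{\delta u}^{1/2}$.

Let us apply this to the Gaussian states of Ref.~\cite{LMYZ}, peaked at $(x_0,n_0,y_0,m_0)$ with spreads $\epsilon$ and $\omega$ in the two connection variables. The peak determines the constants in Eq.~(\ref{traj}) through Eq.~(\ref{uw}) and Eq.~(\ref{eff}) with $\epsilon=0$.

\begin{corollary}\label{Cor}
Fix $x_0,y_0\in(0,\pi)$ and the ratio $m_0/n_0>0$ such that $q_0<E$. In the semiclassical limit $\epsilon,\omega\to0$, $\epsilon n_0,\omega m_0\to\infty$, the exactly evolved Gaussian state satisfies $|N|/n(t)\to1$ and $M/m(t)\to1$ in probability, uniformly in $t\in\mathbb{R}$.
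\end{corollary}

Hence these states follow the effective trajectory without the fluctuation term, at intermediate times as well as asymptotically. For $w_0>0$, the Hubble rate $\dot m/(3m)=\tanh z/(2\jb{u_0+t})$ of that trajectory increases between the bounce of $a$, at $z=0$, and the bounce of the 4-volume, at $t=-u_0$. This is the super-inflation found in Ref.~\cite{LMYZ}, with the e-folding number
\begin{equation}
\mathcal{N}=\tfrac13\ln\cosh w_0 .
\end{equation}
By Corollary \ref{Cor}, any prescribed $\mathcal{N}$ is realized by solutions of the quantum constraint, with arbitrarily small relative uncertainty. For $\mathcal{N}=55$ the phase lasts $\sinh(2w_0/3)\approx5\times10^{47}$ units of $t$, which is why the uniformity in time matters. For large $\mathcal{N}$, the scale factor $b\propto n/m$ is multiplied during this phase by about $2^{2/3}(1-q_0/E)e^{-7\mathcal{N}}$. So the extra dimension does contract strongly, before it re-expands according to Eq.~(\ref{laws}).

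\vspace{\baselineskip}
\noindent\textit{Summary and discussion.} We have obtained the following results for the constraint operator of KK LQC with dust.
(i) Above the mass $10^6m_*$, the dynamics is unitarily equivalent to the translation (\ref{flow}), which it approaches in the far past and the far future.
(ii) The bounce of the 4-volume holds for all these states, without the initial condition needed in the effective theory.
(iii) Under that condition, the holonomy-corrected effective dynamics is the semiclassical limit uniformly in time, so that the 55 e-folds are a property of the quantum theory.
(iv) Quantum fluctuations of the homogeneous geometry produce neither a cyclic universe nor a lasting acceleration or compactification. A model of dark energy based on this operator needs a further ingredient.

Several issues remain open. The threshold $E_0$ and the constant in Eq.~(\ref{bound}) are not optimal, and Theorem \ref{T1} says nothing about smaller or negative dust masses. Shifted lattices in $n$ are not treated. Our statements concern probabilities, and do not control the expectation values of unbounded operators, which can be dominated by improbable tails. Finally, radiation and inhomogeneities are not included.

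\onecolumngrid
\appendix

\section{Decomposition of the Hamiltonian}\label{appA}

In this section, we derive Eq.~(\ref{dec}), estimate the difference between $h$ and $h_0$, and analyze the solvable evolution. The inner product is written as $(\cdot,\cdot)$, and $C$ denotes constants that may change from line to line. An operator is called banded if it changes $n$ by a bounded amount. Its entries are operators acting on the variable $y$.

The essential self-adjointness of $h$ on finite combinations of the vectors $|n,m\rangle$ was proved in Ref.~\cite{LMYZ2}. For $h_0$, $q$, $SNS$ and the operator $\tilde h$ below, it follows from Nelson's theorem \cite[Thm.~X.37]{RS}: a symmetric operator $A$, defined on a core of a self-adjoint $J\ge1$, is essentially self-adjoint if $\|A\psi\|\le C\|J\psi\|$ and $|(\psi,[A,J]\psi)|\le C(\psi,J\psi)$. Both bounds hold with $J=1+|N|+|M|$, since each operator shifts $(n,m)$ by bounded amounts, with coefficients of at most linear growth.

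Let $\Omega=\frac12\{\sigma,N\}$, and let $P_k$ project onto $n=k$. From $[f(x),N]=if'(x)$ we get
\begin{equation}
\sigma N=\Omega+\tfrac i2\cos x,\qquad
\tfrac32\sin y\,M=q+\tfrac{3i}4\cos y,\qquad
\tfrac12\{\sigma^2,N^2\}=\Omega^2-\tfrac18-\tfrac58\cos2x .
\end{equation}
The operator $S=|N|^{-1/2}\Omega|N|^{-1/2}$ does not connect positive with negative $n$, and it is given by Eq.~(\ref{S}) for $n>0$. Since $S|N|S=|N|^{-1/2}\Omega(1-P_0)\Omega|N|^{-1/2}$, Eq.~(\ref{dec}) holds with $W$ equal to the restriction to the parity sector of
\begin{equation}\label{W}
|N|^{-1/2}\big[\Omega P_0\Omega-\tfrac18-\tfrac58\cos2x-\tfrac38\cos x\cos y\big]|N|^{-1/2}.
\end{equation}
Here $\Omega P_0\Omega$ equals $P_1/8$ in the even sector and vanishes in the odd one. We have $|n|\ge1/2$, and shifts by $2$ and by $1$ increase $|n|$ by factors of at most $5$ and $3$. Therefore
\begin{equation}\label{Wb}
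\|W\|\le2\big(\tfrac18+\tfrac58+\tfrac38\big)=\tfrac94,\qquad
\|NW\|\le\tfrac18+\tfrac58\sqrt5+\tfrac38\sqrt3<\tfrac94 .
\end{equation}

To compare the two Hamiltonians on one space, we set $\Pi^\perp=1-\Pi$ and
\begin{equation}
\tilde h=h\oplus\Pi^\perp h_0\Pi^\perp,\qquad V=\tilde h-h_0=W+V_1+qV_2 .
\end{equation}
The matrices $V_1,V_2$ are Hermitian and act only on $n$. Up to Hermitian conjugation, their nonzero entries are
\begin{equation}
\begin{gathered}
0\le(V_1)_{n,n}\le\frac1{8n}\quad(n>0),\qquad
(V_1)_{n+2,n}=\frac{n+1}{4}(1-s_ns_{n+1})\quad(n>-2),\\
(V_2)_{n+1,n}=\frac{s_n-1}{2i}\quad(n>-1).
\end{gathered}
\end{equation}
For $n>0$ one has $s_n^2=1+1/[4n(n+1)]$. It follows that the entries on the three diagonals of $V_1\jb N$ are at most $0.6$ in modulus, and those on the two diagonals of $V_2\jb N^2$ are at most $1$. Eq.~(\ref{Wb}) gives $\|W\jb N\|\le\frac94\sqrt2<3.2$. Thus
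\begin{equation}\label{Vb}
\|V\xi\|\le5\|\jb N^{-1}\xi\|+2\|\jb N^{-2}q\xi\| .
\end{equation}

The operator $ih_0$ is the Lie derivative of half-densities along $v=\sigma^2\partial_x+\frac32\sigma\sin y\,\partial_y$. The flow of $v$ preserves each open region of fixed $\varsigma,\varsigma'$, which Eq.~(\ref{uw}) maps onto $\mathbb{R}^2$. Since $\sigma=\varsigma/\jb u$, we have $v(u)=-1$ and $v(w)=0$, which proves Eq.~(\ref{flow}). Eq.~(\ref{heis}) then follows from $N=\sigma^{-1}(h_0-q\sigma)\sigma^{-1}$, $M=\frac13\{1/\sin y,q\}$ and $|\sin y|=1/\cosh z(0)$.

\begin{lemma}\label{free}
Let $\phi\in\HH_0$ be a unit vector. In the state $e^{ith_0}\phi$, as $t\to\pm\infty$, the distribution of $N/t^2$ converges weakly to that of $h_0$ in $\phi$, $|M|\asymp|t|^{3/2}$, and $|\sigma|=|t|^{-1}+\mathcal{O}(t^{-2})$ in probability.
\end{lemma}

\begin{proof}
Let $\mathcal{D}$ consist of the smooth functions with compact support in the union of the open regions. It is a core of $h_0=i\partial_u$, and $N(t)/t^2\to h_0$ on $\mathcal{D}$ by Eq.~(\ref{heis}). Convergence on a core of the limit implies strong resolvent convergence, which gives the first claim.

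For the other claims, density and unitarity allow us to take $\phi\in\mathcal{D}$. Eq.~(\ref{heis}) gives $\|M(t)\phi\|\le C|t|^{3/2}$, so that Chebyshev's inequality yields the upper bound on $|M|$. The function $e^{ith_0}\phi$ is supported where $|\sin y|\le C|t|^{-3/2}$. By the Cauchy-Schwarz inequality, each value of $m$ then has probability at most $C|t|^{-3/2}$. Hence $|m|\le|t|^{3/2}/\Lambda$ has probability at most $C/\Lambda+o(1)$. Finally, $u-t$ is bounded on the support, so that $|\sigma|=1/\jb u=|t|^{-1}+\mathcal{O}(t^{-2})$ there.
\end{proof}

\section{Derivation of the Resolvent Bound}\label{appB}

In this section, we adapt Mourre's method of differential inequalities \cite{Mourre}. As in its weakly conjugate version \cite{Richard}, positivity is obtained after subtracting a term containing the Hamiltonian.

Let $R=i[N,S]$, so that $i[R,N]=S$. By Eq.~(\ref{S}), the following operators are diagonal:
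\begin{equation}
\gamma\equiv S^2+R^2-1=\tfrac12(s_n^2+s_{n-1}^2)-1,\qquad
\gamma'\equiv i[R,S]=\tfrac12(s_n^2-s_{n-1}^2).
\end{equation}
For $n\ne1$ one has $\gamma=-n\gamma'=1/[4(n^2-1)]$, while $\gamma=-7/16$ and $\gamma'=9/16$ at $n=1$. We define
\begin{equation}
X=\tfrac12\{N,R\},\qquad D=\tfrac12\{S,X\}=\tfrac i4[N^2,S^2],\qquad
F=i[X,S]=R^2+N\gamma'=1-S^2+\tfrac18P_1,
\end{equation}
and write $\partial A\equiv i[D,A]$. Using $[S,[S,N]]=[R,[R,N]]=-\gamma'$, we find
\begin{equation}\label{dSN}
\partial S=\tfrac12\{S,F\},\qquad
\partial N=\tfrac14\{S,\{S,N\}\}-\tfrac14\{R,\{R,N\}\}=\{S^2,N\}-N(1+\gamma).
\end{equation}
The Leibniz rule and $\frac12\{S^2,N\}=SNS-\frac12\gamma'$ now give
\begin{equation}
\partial(SNS)-\tfrac12\{SNS,F\}=S^2NS^2+S\vartheta S,\qquad
\vartheta\equiv\tfrac18P_1-N\gamma-\tfrac12\gamma' .
\end{equation}
Explicitly, $\vartheta=9/32$ at $n=1$, and $\vartheta=-(2n^2-1)/[8n(n^2-1)]$ otherwise. Thus $\|\vartheta\|<1/3$. Since $q$ commutes with $D$ and $F$, we obtain for every real $E$ the exact identity
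\begin{equation}\label{comm}
\partial h=\tfrac12\{h-E,F\}+B,\qquad B\equiv EF+S^2NS^2+Y,\qquad
Y\equiv S\vartheta S+\partial W-\tfrac12\{W,F\}.
\end{equation}
The unbounded operator $q$ does not appear in $B$.

\begin{lemma}\label{pos}
If $E\ge10^6$, then $B\ge1$ and $S^2NS^2\le10B$.
\end{lemma}

\begin{proof}
Eq.~(\ref{S}) gives $\sum_k|S_{nk}|\sqrt k\le\sqrt n$. By the Schur test $\|S\|\le1$, and hence $0\le F\le9/8$. The only nonzero entries of $D$ have the moduli $|D_{n+2,n}|=|D_{n,n+2}|=(n+1)s_ns_{n+1}/4\le(n+1)/3$, so that $\|DN^{-1}\|\le4/3$. With Eq.~(\ref{Wb}),
\begin{equation}
\|Y\|\le\tfrac13+2\cdot\tfrac43\cdot\tfrac94+\tfrac94\cdot\tfrac98<9 .
\end{equation}
It therefore suffices to prove $E(1-S^2)+S^2NS^2\ge10$, which involves only the variable $n$.

Let $\psi$ be a unit vector, and put $\alpha^2=(\psi,(1-S^2)\psi)$ with $\alpha\ge0$, and $\xi=S^2\psi$. We may assume $(\xi,N\xi)<10$. Note that $1-\alpha\le\|\xi\|\le1$ and $(\xi,(1-S^2)\xi)\le\alpha^2$. Set $g_n=|\xi_n|/\sqrt n$. Expanding the squares and using $\sum_k|(S^2)_{nk}|\sqrt k\le\sqrt n$, one finds
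\begin{equation}
\alpha^2\ge(\xi,(1-S^2)\xi)\ge\sum_n\tfrac14s_ns_{n+1}\sqrt{n(n+2)}\,(g_{n+2}-g_n)^2\ge\tfrac14\sum_nn\,(g_{n+2}-g_n)^2 .
\end{equation}
Telescoping $g_n^2$ and applying the Cauchy-Schwarz inequality, we get
\begin{equation}
|\xi_n|^2=ng_n^2\le\sum_{k=n,n+2,\dots}k\,|g_{k+2}-g_k|\,(g_{k+2}+g_k)\le4\alpha .
\end{equation}
There are 39 sites with $n<20$, and the sites with $n\ge20$ contribute less than $1/2$ to $\|\xi\|^2$. Thus $(1-\alpha)^2\le156\alpha+1/2$, which forces $\alpha\ge1/316$ and $E\alpha^2>10$. This proves $B\ge1$, and then $S^2NS^2\le B+9\le10B$.
\end{proof}

In the rest of this section, $E$ lies in a compact interval $I\subset(E_0,\infty)$. We also need the form bound
\begin{equation}\label{second}
\big|\big(\psi',(\tfrac12\{B,F\}-\partial B)\psi\big)\big|\le C(\psi',B\psi')^{1/2}(\psi,B\psi)^{1/2}.
\end{equation}
To prove it, note that $W_{n+j,n}=w_j/n+\mathcal{O}(n^{-2})$ with $w_j$ independent of $n$, and that $D_{n\pm2,n}=\mp in/4+\mathcal{O}(1)$. The leading terms cancel in $[D,W]$. Hence $Y$ is banded with entries $\mathcal{O}(1/n)$, and $\partial Y$ is bounded. By Eq.~(\ref{dSN}), $\partial F$ is bounded, and $\partial(S^2)=2S^2(1-S^2)$ up to finitely many entries. So the operator in Eq.~(\ref{second}) is the sum of a bounded operator and $S^2GS^2$, where $G$ is banded with entries $\mathcal{O}(n)$. Since $N^{-1/2}GN^{-1/2}$ is bounded, Lemma \ref{pos} gives Eq.~(\ref{second}).

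\begin{lemma}\label{LAP}
Let $Z=N^{-1/2}\jb q^{-1/2}$. Then $\|Z(h-E\pm i\varepsilon)^{-1}Z\|$ is bounded uniformly in $E\in I$ and $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $h_\Lambda$ be obtained from Eq.~(\ref{dec}) by replacing $q$ with its spectral truncation to $[-\Lambda,\Lambda]$. Eq.~(\ref{comm}) holds for $h_\Lambda$ with the same $B$. As $\Lambda\to\infty$, $h_\Lambda\to h$ on a core, and hence in the strong resolvent sense. It suffices to prove a bound for $h_\Lambda$ that is independent of $\Lambda$, and for one sign of $i\varepsilon$.

For $0\le\eta\le1$, consider $L=h_\Lambda-E+i\varepsilon+i\eta B$ as a form on $\mathcal{Q}=\{\psi\in\HH:N^{1/2}S\psi\in\HH\}$ with the graph norm. Smooth cutoffs in $n$ show that the vectors with finite support in $n$ are dense in $\mathcal{Q}$. The form is bounded on $\mathcal{Q}$, because $N^{1/2}SN^{-1/2}$ is bounded. Its real part is $\|N^{1/2}S\psi\|^2+\mathcal{O}(\|\psi\|^2)$, and its imaginary part is at least $(\varepsilon+\eta)\|\psi\|^2$. By the Lax-Milgram theorem, $L:\mathcal{Q}\to\mathcal{Q}^*$ is invertible, with an inverse that is smooth in $\eta$. Take a unit vector $g$ with finite support in $n$, and put
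\begin{equation}
f=Zg,\qquad\psi=L^{-1}f,\qquad\psi'=(L^*)^{-1}f,\qquad\Phi(\eta)=(f,\psi).
\end{equation}

We first check that $\psi,\psi'$ lie in the domain of $N$. Let $\rho=\min(N+\ell,\ell')$ with $\ell'>\ell\gg1$. For fixed $j$, one has $\rho(n+j)/\rho(n)-1=\mathcal{O}(1/(n+\ell))$. So conjugation by $\rho^{\pm1}$ changes $N^{1/2}S$, $N^{1/2}S^2$ and each bounded banded operator by $\mathcal{O}(\ell^{-1/2})$ in norm, uniformly in $\ell'$. Hence $\rho L\rho^{-1}=L+\mathcal{O}(\ell^{-1/2})$ as a map $\mathcal{Q}\to\mathcal{Q}^*$. For large $\ell$, this bounds $\|\rho\psi\|$ by a multiple of $\|\rho f\|$ independent of $\ell'$. Letting $\ell'\to\infty$ proves the claim for $\psi$, and $\psi'$ is treated in the same way. As $D$ and $L$ are bounded relative to $N$, the commutator identities extend as forms to $\psi,\psi'$.

From now on, $C$ is independent of $\Lambda,\varepsilon,\eta,g$ and $E\in I$. The imaginary part of $\Phi=(L\psi,\psi)$ gives
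\begin{equation}\label{apri}
\varepsilon\|\psi\|^2+\eta(\psi,B\psi)\le|\Phi|,\qquad\|\psi\|^2\le|\Phi|/\eta .
\end{equation}
In the real part of $(\jb q^{-1}\psi,L\psi)=(\jb q^{-1}\psi,f)$, the terms $i\varepsilon$ and $i\eta S^2NS^2$ drop out, and the truncated $q$ is compensated by $\jb q^{-1}$. Therefore $\|\jb q^{-1/2}N^{1/2}S\psi\|\le C(1+\|\psi\|)$. Since $D=XS+\frac i2F$ and $N^{-1/2}XN^{-1/2}$ is bounded, we obtain
\begin{equation}\label{ZD}
|(f,D\psi)|\le\|ZD\psi\|\le C(1+\|\psi\|).
\end{equation}
Eqs.~(\ref{apri}) and (\ref{ZD}) hold for $\psi'$ as well. Now $d\Phi/d\eta=-i(\psi',B\psi)$, and Eq.~(\ref{comm}) can be rewritten as
\begin{equation}
B=i[D,L]-\tfrac12\{L,F\}+i\varepsilon F+i\eta\big(\tfrac12\{B,F\}-\partial B\big).
\end{equation}
By $L\psi=L^*\psi'=f$ and Eq.~(\ref{ZD}), the first two terms contribute at most $C(1+\|\psi\|+\|\psi'\|)$. By Eqs.~(\ref{second}) and (\ref{apri}), the last two contribute at most $C|\Phi|$. Hence
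\begin{equation}
|d\Phi/d\eta|\le C\eta^{-1/2}(1+|\Phi|).
\end{equation}
Since $|\Phi(1)|\le\|f\|^2\le2$ and $\eta^{-1/2}$ is integrable, $|\Phi(0)|\le C$. Polarization completes the proof.
\end{proof}

By the local version of Kato's smoothness theorem \cite{Kato}, \cite[Thm.~XIII.30]{RS}, a resolvent bound of the form in Lemma \ref{LAP} implies
\begin{equation}\label{smooth}
\int_{\mathbb{R}}\|Ze^{ith}\psi\|^2dt\le C\|\psi\|^2
\end{equation}
for all $\psi$ in the spectral subspace $h\in I$.

\section{Solving the Asymptotic Evolution}\label{appC}

In this section, we prove Theorem \ref{T1}. We first derive the analog of Eq.~(\ref{smooth}) for $h_0$. Let $\chi\in C_c^\infty(\mathbb{R})$ and $\varphi\in C_c^\infty(0,\infty)$ be real, and put $\Theta=\chi(q)\varphi(h_0)$. Write $h_0=N\sigma^2+g$ with $g=\sigma(q+i\cos x)$. Applying this twice to a vector $\phi$ in the range of $\Theta$, we get the identity of distributions
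\begin{equation}
\phi=N\sigma^2\big(h_0^{-1}\phi+gh_0^{-2}\phi\big)+\big(i\sigma^2\partial_xg+g^2\big)h_0^{-2}\phi .
\end{equation}
Every term contains the factor $\sigma^2=\jb u^{-2}$. Moreover, $\jb u^{-2}h_0^{-j}\varphi(h_0)\jb u^2$ is bounded, because $h_0^{-j}\varphi(h_0)$ is a convolution in $u$ with a Schwartz function. Thus $\jb N^{-1}\Theta\jb u^2$ is bounded. By complex interpolation, so is $\jb N^{-1/2}\Theta\jb u$. Eq.~(\ref{flow}) then gives
\begin{equation}\label{smooth0}
\|\jb N^{-1}\Theta e^{ith_0}\xi\|\le C\|\jb{u+t}^{-2}\xi\|,\qquad
\int_{\mathbb{R}}\|\jb N^{-1/2}\Theta e^{ith_0}\xi\|^2dt\le C\|\xi\|^2 .
\end{equation}

By density, it suffices to prove Eq.~(\ref{scat}) for $\psi$ in a subspace $h\in I$ with compact $I\subset(E_0,\infty)$. Although $q$ is not conserved, its distribution cannot escape to infinity. Indeed, Eq.~(\ref{W}) and $[q,\cos y]=\frac32i\sin^2y$ show that $N^{1/2}[q,W]N^{1/2}$ is bounded. For $\Lambda\ge1$, the operator $r_\Lambda=(1+iq/\Lambda)^{-1}$ obeys $[r_\Lambda,h]=-i\Lambda^{-1}r_\Lambda[q,W]r_\Lambda$, and hence
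\begin{equation}
\Big|\frac d{dt}(\psi_t,r_\Lambda\psi_t)\Big|\le C\Big(Z\psi_t,\frac{\Lambda\jb q}{\Lambda^2+q^2}Z\psi_t\Big).
\end{equation}
The fraction is at most $1$ and tends to zero pointwise as $\Lambda\to\infty$. By Eq.~(\ref{smooth}) and dominated convergence, the time integral of the right-hand side tends to zero. Taking the real part of $1-r_\Lambda$, we conclude that
\begin{equation}\label{tight}
\lim_{\Lambda\to\infty}\sup_t\Big(\psi_t,\frac{q^2}{\Lambda^2+q^2}\psi_t\Big)=0 .
\end{equation}

Since $q$ commutes with $h_0$, we have
\begin{equation}\label{duh}
\frac d{dt}\,e^{-ith_0}\chi(q)\psi_t=ie^{-ith_0}\chi(q)V\psi_t,\qquad
\chi(q)V\psi_t=\tilde\chi(q)\jb N^{-1/2}\,T\,Z\psi_t ,
\end{equation}
where $\tilde\chi\in C_c^\infty(\mathbb{R})$ equals $1$ on the support of $\chi$, and $T=\chi(q)\jb N^{1/2}VN^{1/2}\jb q^{1/2}$ acts on $\HH$. The operator $T$ is bounded, because $W,V_1,V_2$ are banded with entries $\mathcal{O}(1/\jb n)$ and $\chi(q)\cos y\,(q+i)$ is bounded. Choose $\varphi=1$ on $I$. Pairing Eq.~(\ref{duh}) with $\varphi(h_0)\xi$ and using Eq.~(\ref{smooth0}), we obtain
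\begin{equation}
\Big\|\Big[\varphi(h_0)e^{-ith_0}\chi(q)\psi_t\Big]_{t_1}^{t_2}\Big\|^2\le C\int_{t_1}^{t_2}\|Z\psi_t\|^2dt .
\end{equation}
By Eq.~(\ref{smooth}), the vector in brackets converges as $t\to\pm\infty$.

The factor $\varphi(h_0)$ can be removed. Writing $\varphi(E)=\int\hat\varphi(s)e^{isE}ds$ and using $\varphi(h)\psi=\psi$ and Eq.~(\ref{duh}), we find
\begin{equation}
\|(1-\varphi(h_0))\chi(q)\psi_t\|\le C\int ds\,|\hat\varphi(s)|\,|s|^{1/2}\Big|\int_t^{t+s}\|Z\psi_{t'}\|^2dt'\Big|^{1/2},
\end{equation}
which tends to zero as $t\to\pm\infty$ by dominated convergence. The factor $\chi(q)$ can be removed by Eq.~(\ref{tight}). Therefore the limits $\phi_\pm=\lim_{t\to\pm\infty}e^{-ith_0}\psi_t$ exist, which is Eq.~(\ref{scat}).

The maps $\psi\mapsto\phi_\pm$ are isometric and send $e^{ish}\psi$ to $e^{ish_0}\phi_\pm$. Hence $h$ in $\psi$ and $h_0$ in $\phi_\pm$ have the same distribution. The statements on $N$, $M$ and $\sigma$ follow from Lemma \ref{free}, and Eq.~(\ref{laws}) follows from $a^3\propto|m|$ and $b\propto|n/m|$.

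It remains to prove surjectivity. Let $\phi=\Theta\xi$, with $\varphi$ supported in $(E_0,\infty)$ and $\xi$ compactly supported in $u$. Such vectors span a dense subspace of the subspace $h_0>E_0$. By Eqs.~(\ref{Vb}) and (\ref{smooth0}), $\|Ve^{ith_0}\phi\|=\mathcal{O}(t^{-2})$. Thus $e^{-it\tilde h}e^{ith_0}\phi$ has a limit $\psi$ in either time direction. Lemma \ref{free} gives $\|\Pi^\perp\psi\|=\lim\|\Pi^\perp e^{ith_0}\phi\|=0$. So $\psi$ lies in $\HH$, has the same energy distribution as $\phi$, and is mapped to $\phi$. Since the range of an isometry is closed, Theorem \ref{T1} is proved.

\section{Derivation of the Uniform Error Bound}\label{appD}

In this section, we prove Theorem \ref{T2} and Corollary \ref{Cor}. We may assume that $h_0$ is bounded on the spectral support of $\phi$, since smooth energy cutoffs converge in the norm $\|\jb u\,\cdot\,\|$. Put $K=\sigma N\sigma$ and $\phi_{k,j}=(q/h_0)^kh_0^{-j}\phi$, so that $\|\phi_{k,j}\|\le\theta^k\mathcal{E}^{-j}$. The equation $h_0=K+q\sigma$ gives $\phi_{k,j-1}=K\phi_{k,j}+\sigma\phi_{k+1,j-1}$. Iterating it, which is allowed because $\theta<1$, we obtain in the sense of distributions
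\begin{equation}\label{series}
\phi=\sum_{k\ge0}\sigma^kK\phi_{k,1}=\sum_{k,l\ge0}\sigma^kK\sigma^lK\phi_{k+l,2}.
\end{equation}
We move all factors of $N$ to the left. With $p=k+l$,
\begin{align}
\sigma^kK&=N\sigma^{k+2}+i(k+1)\sigma^{k+1}\cos x,\label{one}\\
\sigma^kK\sigma^lK&=N^2\sigma^{p+4}+i(p+k+4)N\sigma^{p+3}\cos x-(k+1)\big[(p+2)\cos^2x-\sigma^2\big]\sigma^{p+2}.\label{two}
\end{align}
Each term contains $\sigma^2$, except for the last term of Eq.~(\ref{one}) at $k=0$. For that term, one more iteration gives
\begin{equation}
\sigma\cos x\,\phi_{0,1}=\big[N\sigma^3\cos x+i(2\cos^2x-\sigma^2)\sigma^2\big]\phi_{0,2}+\sigma^2\cos x\,\phi_{1,1}.
\end{equation}
After multiplication by $\jb N^{-2}$, the operator in front of $\sigma^2$ in Eq.~(\ref{two}) has norm at most $1+(p+2)+(p+1)(p+2)\le(p+2)(p+3)$. Using $q\phi_{p,2}=\phi_{p+1,1}$, the two series in Eq.~(\ref{series}) yield
\begin{align}
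\|\jb N^{-1}\phi\|&\le3\|\sigma^2\phi_{0,2}\|+\sum_{k\ge0}(k+3)\|\sigma^2\phi_{k,1}\|,\label{N1}\\
\|\jb N^{-2}q\phi\|&\le\sum_{p\ge0}(p+1)(p+2)(p+3)\|\sigma^2\phi_{p+1,1}\|.\label{N2}
\end{align}
The same inequalities hold for $e^{ith_0}\phi$, which has the same spectral support.

Let $\bar u$ be the mean of $u$ in $\phi$, and let $d=\|\jb{u-\bar u}\phi\|=\jb{\delta u}$. The Cauchy-Schwarz inequality with the weight $\ell^2+(t+\bar u)^2$ gives
\begin{equation}
\Big(\int\|\sigma^2e^{ith_0}\xi\|\,dt\Big)^2=\Big(\int\|\jb{u+t}^{-2}\xi\|\,dt\Big)^2
\le\frac{\pi^2}{2\ell}\Big(\ell^2\|\xi\|^2+\|\jb{u-\bar u}\xi\|^2\Big).
\end{equation}
The minimum over $\ell>0$ is $\pi^2\|\xi\|\,\|\jb{u-\bar u}\xi\|$. In the joint spectral representation of $h_0$ and $q$, one has $u=-i\partial/\partial h_0$, which preserves spectral supports. Hence, for $j\le2$,
\begin{equation}
\|\jb{u-\bar u}\phi_{k,j}\|\le\frac{\theta^k}{\mathcal{E}^j}\Big(d+\frac{k+j}{\mathcal{E}}\Big)\le2d(k+1)\frac{\theta^k}{\mathcal{E}^j},\qquad
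\int\|\sigma^2e^{ith_0}\phi_{k,j}\|\,dt\le\pi\sqrt{2d}\,(k+1)\frac{\theta^k}{\mathcal{E}^j}.
\end{equation}
We insert this into Eqs.~(\ref{N1}) and (\ref{N2}), and use $\sum_k(k+1)(k+3)\theta^k\le3(1-\theta)^{-3}$ and $\sum_p(p+1)(p+2)^2(p+3)\theta^p\le24(1-\theta)^{-5}$. Eq.~(\ref{Vb}) then gives
\begin{equation}
\delta_0\equiv\int_{\mathbb{R}}\|Ve^{ith_0}\phi\|\,dt\le\frac{\pi\sqrt{2d}\,\big(5\cdot\frac92+2\cdot24\big)}{(1-\theta)^5\mathcal{E}}<\frac{350\sqrt d}{(1-\theta)^5\mathcal{E}} .
\end{equation}
The vectors $e^{ith_0}\phi$ lie in the domains of $h_0$ and $q$, and hence in that of $\tilde h$. Duhamel's formula thus gives $\|e^{it\tilde h}\phi-e^{ith_0}\phi\|\le\delta_0$ for all $t$. Since $\Pi$ commutes with $\tilde h$, it follows that $\|\Pi^\perp\phi\|\le\delta_0+\|\Pi^\perp e^{ith_0}\phi\|$. The last term tends to zero as $t\to\infty$ by Lemma \ref{free}. Therefore $\|e^{ith}\Pi\phi-e^{ith_0}\phi\|\le2\delta_0$, which proves Theorem \ref{T2}.

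For Corollary \ref{Cor}, let $\phi\in\HH_0$ be the normalized Gaussian state. Up to $o(1)$ in norm, it is an equal superposition of the even and odd vectors identified with $\Pi\phi$, so it suffices to evolve $\Pi\phi$ in either sector. In the stated limit, $\phi$ concentrates at $(x_0,y_0)$, the ratio $q_0/E$ is fixed, and $\|(N-n_0)\phi\|+\|(M-m_0)\phi\|=\mathcal{O}(\epsilon^{-1}+\omega^{-1})=o(E)$.

Fix a small $\delta>0$. Multiply $\phi$ by a smooth cutoff that equals $1$ near $(x_0,y_0)$ and is supported in the set $|u-u_0|,|w-w_0|\le\delta$ of the same region. The result $\phi'$ satisfies
\begin{equation}\label{peak}
\|\phi'-\phi\|=o(1),\qquad\|(h_0-E)\phi'\|+\|(q-q_0)\phi'\|=o(E).
\end{equation}
A further smooth cutoff in $(h_0/E,q/E)$ around $(1,q_0/E)$ changes $\phi'$ by $o(1)$. After normalization, it produces a vector obeying the hypotheses of Theorem \ref{T2}, with $\mathcal{E}=E/2$, a fixed $\theta<1$ and bounded $\delta u$. Thus $\sup_t\|e^{ith}\Pi\phi-e^{ith_0}\phi'\|=o(1)$.

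The derivatives of $\ln\jb{u+t}$ and $\ln\cosh z(t)$ with respect to $u$ and $w$ are bounded uniformly in $t$. So on the support of $\phi'$, the functions $\jb{u+t}$ and $\cosh z(t)$ equal their values at $(u_0,w_0)$ up to factors $1+\mathcal{O}(\delta)$. Combining Eqs.~(\ref{heis}) and (\ref{peak}) with $n(t)\ge(E-q_0)\jb{u_0+t}^2$, we obtain
\begin{equation}
\sup_t\Big[\Big\|\Big(\frac{N(t)}{n(t)}-1\Big)\phi'\Big\|+\Big\|\Big(\frac{M(t)}{m(t)}-1\Big)\phi'\Big\|\Big]\le C\delta+o(1).
\end{equation}
Since $\delta$ is arbitrary, Chebyshev's inequality proves the corollary.

\twocolumngrid

\begin{thebibliography}{99}
\bibitem{APS} A. Ashtekar, T. Paw{\l}owski, and P. Singh, Phys. Rev. D \textbf{74}, 084003 (2006).
\bibitem{AS} A. Ashtekar and P. Singh, Class. Quantum Grav. \textbf{28}, 213001 (2011).
\bibitem{Taveras} V. Taveras, Phys. Rev. D \textbf{78}, 064072 (2008).
\bibitem{DMY} Y. Ding, Y. Ma, and J. Yang, Phys. Rev. Lett. \textbf{102}, 051301 (2009), arXiv:0808.0990.
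\bibitem{LMYZ} S. Li, Y. Ma, F. Yuan, and X. Zhang, \textit{Effective Dynamics of Loop Quantum Kaluza-Klein Cosmology}, arXiv:2508.07962.
\bibitem{BTT} N. Bodendorfer, T. Thiemann, and A. Thurn, Class. Quantum Grav. \textbf{30}, 045001 (2013).
\bibitem{LMYZ2} S. Li, Y. Ma, F. Yuan, and X. Zhang, \textit{Loop Quantum Kaluza-Klein Cosmology and Inflation}, arXiv:2605.15858.
\bibitem{ACS} A. Ashtekar, A. Corichi, and P. Singh, Phys. Rev. D \textbf{77}, 024046 (2008), arXiv:0710.3565.
\bibitem{HP} V. Husain and T. Paw{\l}owski, \textit{Dust reference frame in quantum cosmology}, arXiv:1108.1147.
\bibitem{KL} W. Kami\'nski and J. Lewandowski, Class. Quantum Grav. \textbf{25}, 035001 (2008), arXiv:0709.3120.
\bibitem{KP} W. Kami\'nski and T. Paw{\l}owski, \textit{Cosmic recall and the scattering picture of Loop Quantum Cosmology}, arXiv:1001.2663.
\bibitem{BT} M. Bojowald and R. Tavakol, \textit{Recollapsing quantum cosmologies and the question of entropy}, arXiv:0803.4484.
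\bibitem{RWE} C. Rovelli and E. Wilson-Ewing, Phys. Rev. D \textbf{90}, 023538 (2014).
\bibitem{RS} M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics}, Vols. II and IV (Academic Press, New York, 1975 and 1978).
\bibitem{Mourre} E. Mourre, Commun. Math. Phys. \textbf{78}, 391 (1981).
\bibitem{Richard} S. Richard, Lett. Math. Phys. \textbf{76}, 27 (2006).
\bibitem{Kato} T. Kato, Math. Ann. \textbf{162}, 258 (1966).
\end{thebibliography}

\end{document}
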